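\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Sharp bounds for toric complete intersection codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace Soprunov's two additive bounds for the minimum distance of toric complete intersection codes by multiplicative ones. The first holds for all Newton polytopes and is exactly optimal, in every degree, for homothetic boxes. The second concerns points in general position and holds when a degree parameter exceeds a constant. It is new already in the projective space, where it is attained.
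\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Soprunov's work \cite{So} on codes obtained by evaluating Laurent polynomials at the solutions of a sparse polynomial system. We first recall the projective case. Let $S\subset\Pp^n$ be a reduced complete intersection of degrees $d_1\ge\dots\ge d_n$, let $\cC_a$ be the code of forms of degree $a$ on $S$, and put $s=\sum d_i-n-1-a\ge0$. Gold, Little and Schenck \cite{GLS} proved that $d(\cC_a)\ge s+2$. When no $n+1$ points of $S$ lie on a hyperplane, Ballico and Fontanari \cite{BF} obtained
\begin{equation}\label{BF}
d(\cC_a)\ge ns+2.
\end{equation}
The main theorems of \cite{So}, Theorems 3.5 and 3.9, extend these two bounds to toric varieties.

More is now known in $\Pp^n$. Write $s=m+\sum_{i<k}(d_i-1)$ with $m\ge0$. Conjecture CB12 of Eisenbud, Green and Harris \cite{EGH} predicts that grids give the worst codes, that is,
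\begin{equation}\label{grid}
d(\cC_a)\ge(m+2)\,d_1\cdots d_{k-1}.
\end{equation}
Camps Moreno, Salizzoni and San-Jos\'e \cite{CSS} proved this for $a<d_n$. In characteristic zero it follows from the proof of the Eisenbud--Green--Harris conjecture in the preprint \cite{OA}, which we do not use. However, \eqref{grid} takes no account of Newton polytopes or of general position.

We prove a bound of each kind. Theorem~\ref{T:main1} applies to arbitrary Newton polytopes. For equations of multidegrees $(d_i,\dots,d_i)$ on $(\Pp^1)^n$ and the code of multidegree $(a,\dots,a)$, it reads
$$d(\cC)\ge k!\,c\,d_1\cdots d_{k-1},\qquad\text{where } a=d_k+\dots+d_n-c,\quad 1\le c\le d_k.$$
This is attained for all values of the parameters. Theorem~\ref{T:main2} uses the general position assumption of \cite{So}. In $\Pp^n$ it gives
$$d(\cC_a)\ge\big((n+1-k)m+2\big)\,d_1\cdots d_{k-1}$$
once $m$ exceeds a constant depending only on $n$. The case $k=1$ is \eqref{BF}. For $k<n$ the bound is larger than \eqref{grid}, by a factor tending to $n+1-k$.

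The proofs count leading Taylor exponents at the support of a codeword, as in Trusiani's multipoint Okounkov bodies \cite{Tr}. The key observation is that the Euler--Jacobi relation, combined with the Frobenius map, confines each of these bodies to a half-space.

Section 2 fixes notation, and Section 3 proves the two bounds. In Section 4 we construct codes attaining them. Examples and open questions are in Sections 5 and 6.

\section{Preliminaries}

\subsection{Evaluation codes}
Let $\K$ be a field and $\T$ the $n$-dimensional torus. For $A\subset\R^n$ put $A_\Z=A\cap\Z^n$, and let $\cL(A)$ be the span of the monomials $t^a$ with $a\in A_\Z$. We write $A\sqsubseteq B$ if a lattice translate of $A$ lies in $B$, and $P(g)$ for the Newton polytope of $g$. Volumes are Euclidean, $\e_j$ are the standard basis vectors, and $\one=(1,\dots,1)$.

Let $f_1,\dots,f_n$ be Laurent polynomials with $n$-dimensional Newton polytopes $P_1,\dots,P_n$. Let $P=P_1+\dots+P_n$, and let $S$ be the set of their common zeros in $(\overline\K^*)^n$. As in \cite{So}, we always assume:
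\begin{enumerate}
\item the restriction of the system to any proper face of $P$ has no zeros in $(\overline\K^*)^n$;
\item $df_1,\dots,df_n$ are independent at each point of $S$;
\item all points of $S$ are $\K$-rational.
\end{enumerate}
For $A\sqsubseteq P^\circ$ with $A_\Z\neq\emptyset$, the \emph{toric complete intersection code} $\cC_A$ is the image of $\cL(A)$ in $\K^S$. Its minimum distance is $d(\cC_A)$.

Throughout, $Q$ is an $n$-dimensional convex polytope containing the origin, and $d_1\ge\dots\ge d_n$ are real numbers with $P_i\sqsubseteq d_iQ$. Such numbers exist for every $Q$. Multiplying by monomials, we assume $f_i\in\cL(d_iQ)$. We fix $1\le k\le n$ and put
$$D=d_1\cdots d_{k-1}.$$
The general position assumption of \cite{So}, imposed only where stated, is:
\begin{enumerate}
\item[(4)] no non-zero element of $\cL(Q)$ vanishes at $|Q_\Z|$ points of $S$.
\end{enumerate}

\subsection{The Euler--Jacobi relation}
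Let $J=\det(t_j\,\partial f_i/\partial t_j)$. Khovanskii's toric Euler--Jacobi theorem states that
$$\sum_{x\in S}h(x)/J(x)=0\qquad\text{for all }h\in\cL(P^\circ).$$
It holds in every characteristic; see \cite[Sec.~14]{Ku} and \cite[Theorem 2.4(1)]{So}.

\begin{Def}
A non-empty set $T\subseteq S$ is \emph{$B$-linked} if there is $\mu:T\to\K^*$ with $\sum_{x\in T}\mu(x)g(x)=0$ for all $g\in\cL(B)$. For a real number $\ell>0$, \emph{$\ell$-linked} means $\ell Q^\circ$-linked.
\end{Def}

We use three immediate facts.
\begin{itemize}
\item[(L1)] If $A+B\sqsubseteq P^\circ$, the support of any non-zero word $h$ of $\cC_A$ is $B$-linked. Take $\mu=t^uh/J$ for a suitable $u$.
\item[(L2)] If $T$ is $\ell$-linked and $P(g)\sqsubseteq eQ$ with $0\le e<\ell$, then $T\setminus\{g=0\}$ is empty or $(\ell-e)$-linked. Replace $\mu$ by $t^ug\mu$.
\item[(L3)] If $B_\Z\ne\emptyset$, a $B$-linked set has at least two points. In particular $d(\cC_A)\ge2$.
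\end{itemize}

\subsection{Change of field}
Our lower bounds for $|T|$ use only the function $\mu$, the fact that $T$ consists of simple zeros of the system, and, in Theorem~\ref{T:main2}, assumption (1) and assumption (4) for $T$. These conditions survive field extension. They are also expressed by finitely many equations and inequations, using Nullstellensatz identities for (1). If $\operatorname{char}\K=0$, they therefore hold over a finitely generated subring in which the relevant non-zero elements are units, and they persist modulo a maximal ideal.

So in Section 3 we assume that $\K$ is algebraically closed of characteristic $p>0$. No constant will depend on $p$.

\section{Bounds for the minimum distance}

\subsection{Leading exponents}\label{S:lead}
Let $T$ be $\ell$-linked, and let $Y\subseteq\T$ be an irreducible subvariety of dimension $r\ge1$ containing $T$. Suppose that $G_1,\dots,G_{n-r}$ vanish on $Y$, have independent differentials at each point of $T$, and satisfy
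$$G=G_1\cdots G_{n-r}\in\cL(eQ),\qquad 0\le e<\ell.$$
The first theorem needs only the case $Y=\T$, $G=1$, $e=0$.

At each $x\in T$ choose $r$ of the functions $t_j-x_j$, say $z_1,\dots,z_r$, which complete the $G_i$ to a system of local parameters. If $Y=\T$ we take $z_j=t_j-x_j$. Let $v_x(g)\in\Z_{\ge0}^r$ be the smallest exponent in the expansion of $g|_Y$ in $z_1,\dots,z_r$, for the graded lexicographic order $\preceq$. We say that $g$ is \emph{minimal at $x$} if $g|_Y\ne0$ and $v_x(g)\preceq v_y(g)$ for all $y\in T$. This property is preserved by products and by multiplication by monomials. Fix polynomials $\chi_x$ that vanish on $T\setminus\{x\}$ but not at $x$.

The next proof separates points with the trace of Frobenius, a standard device (see \cite{MS}). The factor $G^{q-1}$ comes from Fedder \cite{Fe}.

\begin{Lemma}\label{L:frob}
If $g\in\cL(sQ)$ is minimal at $x$ and $v_x(g)=N\one$ with $N\ge1$, then $s\ge N(\ell-e)$.
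\end{Lemma}

\begin{proof}
Suppose that $\ell_1=e+s/N<\ell$. For $0\le\rho<N$ put $g_\rho=(z_1\cdots z_r)^\rho\chi_x^{rN}$, using the parameters at $x$. Then $v_x(g_\rho)=\rho\one\prec v_y(g_\rho)$ for $y\ne x$. Let $q$ be a power of $p$, write $q-1=bN+\rho$, and set
$$F=t^u\,G^{q-1}g^bg_\rho.$$
For large $q$ we can choose $u\in\Z^n$ with $u+\one+P(g_\rho)\subset q(\ell-\ell_1)Q^\circ$. Then $\one+P(F)\subset q\ell Q^\circ$.

Let $\m_y^{[q]}\subset\mathcal O_{\T,y}$ be the ideal generated by the $q$-th powers of a system of local parameters. It does not depend on the system. Any exponent larger than $(q-1)\one$ has a coordinate that is at least $q$. Using the parameters $z_j,G_i$, we see that $F\in\m_y^{[q]}$ for $y\in T\setminus\{x\}$, while $F$ spans the one-dimensional socle of $\mathcal O_{\T,x}/\m_x^{[q]}$. Hence the coefficient of $\prod_j(t_j/y_j-1)^{q-1}$ in the expansion of $F$ at $y\in T$ is non-zero exactly when $y=x$.

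For $a\in\Z$, the coefficient of $z^{q-1}$ in $(1+z)^a$ is $1$ if $a\equiv-1\pmod q$ and $0$ otherwise, because $(1+z)^q=1+z^q$. So if $F=\sum c_at^a$, the coefficient above equals $y^{-\one}\widetilde F(y)^q$, where
$$\widetilde F=\sum_{a}(c_{qa-\one})^{1/q}\,t^a\in\cL(\ell Q^\circ).$$
Thus $\widetilde F$ is non-zero at exactly one point of $T$. This is impossible for an $\ell$-linked set.
\end{proof}

Call $\lambda\in\R^r$ \emph{valid at $x$} if $\langle\lambda,v_x(g)\rangle\le s$ whenever $s\ge0$ and $g\in\cL(sQ)$ is minimal at $x$.

\begin{Prop}\label{P:half}
\begin{enumerate}
\item[(a)] At each $x\in T$ there is a valid vector $\lambda_x$ with coordinate sum $\ell-e$. If $Y=\T$, it can be chosen non-negative.
\item[(b)] The $i$-th largest coordinate of any valid vector is at most $d_i$.
\item[(c)] For a finite-dimensional space $W$ of Laurent polynomials, $\dim W|_Y$ is at most the number of pairs $(v_x(g),x)$ with $x\in T$ and $g\in W$ minimal at $x$.
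\end{enumerate}
\end{Prop}

\begin{proof}
(a) Let $E$ be the convex hull of the points $v_x(g)/s$, where $s>0$ is rational and $g\in\cL(sQ)$ is minimal at $x$. Taking $g=1$ and $g=t^uz_j\chi_x^2$ shows that $\varepsilon\one$ is interior to $E$ for small $\varepsilon>0$.

Suppose that $\one/(\ell-e)$ is interior to $E$. Then for some rational $0<\ell'<\ell-e$ we have a rational convex combination $\one/\ell'=\sum\alpha_iv_x(g_i)/s_i$. For sufficiently divisible $N$, the product $g=\prod g_i^{N\ell'\alpha_i/s_i}$ lies in $\cL(N\ell'Q)$, is minimal at $x$, and has $v_x(g)=N\one$. This contradicts Lemma~\ref{L:frob}.

Hence there is $\lambda\ne0$ with $\langle\lambda,a\rangle\le\langle\lambda,\one\rangle/(\ell-e)$ for all $a\in E$. The inequality is strict at $\varepsilon\one$, so $\langle\lambda,\one\rangle>0$. Rescaling gives $\lambda_x$.

Now let $Y=\T$, and let $g\in\cL(sQ)$ be minimal at $x$ with $v_x(g)=a$. Let $g'$ be its Hasse derivative of order $a_j$ in $t_j$. At each point of $T$, every exponent of $g'$ has the form $a'-a_j\e_j$ with $a'\succeq a$, and at $x$ the exponent $a-a_j\e_j$ does occur. Thus
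\begin{equation}\label{hasse}
g'\text{ is minimal at }x,\qquad v_x(g')=a-a_j\e_j.
\end{equation}
Since $t_j^{a_j}g'\in\cL(sQ)$, replacing a coordinate of a valid vector by $0$ preserves validity. Do this to the negative coordinates, and scale down to restore the sum.

(b) The polynomials $f_i,\dots,f_n$ lie in $\cL(d_iQ)$. By (2), their differentials on $Y$ at $x$ span a space of dimension at least $r-i+1$. So for at least $r-i+1$ indices $j$, some linear combination $g$ of them has $v_x(g)=\e_j$. As $g$ vanishes on $T$, the polynomial $g^N\chi_x$ is minimal at $x$. A monomial multiple of it lies in $\cL((Nd_i+s_0)Q)$, with $s_0$ independent of $N$. Letting $N\to\infty$ gives $\lambda_j\le d_i$ for these indices.

(c) Order the pairs $(a,x)$ first by $a$ and then by a fixed order on $T$. They index the Taylor coefficients of $g|_Y$. By Gaussian elimination, $W|_Y$ has a basis whose first non-zero coefficients occur at distinct pairs. If this pair for $g$ is $(a,x)$, then $g$ is minimal at $x$ and $v_x(g)=a$.
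\end{proof}

\subsection{Arbitrary complete intersections}
Recall that a vector $\alpha$ is \emph{majorized} by $\beta$ if they have the same sum and, for each $i$, the $i$ largest coordinates of $\alpha$ sum to at most those of $\beta$. Equivalently, $\alpha$ is a convex combination of permutations of $\beta$. Let
\begin{equation}\label{ell}
\ell=c+d_1+\dots+d_{k-1},\qquad c>0.
\end{equation}
For $Y=\T$ and $e=0$, Proposition~\ref{P:half} shows that each $\lambda_x$ is majorized by $\lambda^*=(d_1,\dots,d_{k-1},c,0,\dots,0)$.

We need Proschan's theorem \cite{Pr}. Let $X_1,\dots,X_n$ be independent random variables with the same symmetric log-concave density, and let $\alpha\ge0$ be majorized by $\beta\ge0$. Then $\Pr(\sum\alpha_jX_j\le-t)\le\Pr(\sum\beta_jX_j\le-t)$ for all $t\ge0$. The vector $\beta$ in the next proof is borrowed from Nikolov \cite{Ni}.

\begin{Lemma}\label{L:box}
Let $0<w_1\le\dots\le w_n$, and let $\lambda$ be majorized by $\lambda^*$. If $\Phi=k!\,w_1\cdots w_k\,cD\ge2$, then the half-space $\langle\lambda,a\rangle\le1$ contains at most the fraction $1/\Phi$ of the volume of $\prod_j[0,w_j]$.
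\end{Lemma}

\begin{proof}
Put $\alpha_j=\lambda_jw_j\ge0$. At least $k$ of these numbers are positive, so there is $\tau>0$ with $\sum_j\min(1,\alpha_j/\tau)=k$. With $\zeta_j=\max(\alpha_j,\tau)$, this says that $\sum_j\lambda_jw_j/\zeta_j=k$. Let $\beta$ consist of the $k$ largest $\zeta_j$ followed by zeros. If exactly $i$ of the $\alpha_j$ exceed $\tau$, the others sum to $(k-i)\tau$. Hence $\alpha$ is majorized by $\beta$.

Some permutation $\lambda'$ of $\lambda^*$ satisfies $\sum_j\lambda'_jw_j/\zeta_j\le k$. The AM--GM inequality for the $k$ non-zero terms gives $cDw_1\cdots w_k\le\beta_1\cdots\beta_k$. With $\sigma=\sum\alpha_j=\sum\beta_j$ we get
$$2\le\Phi\le k!\,\beta_1\cdots\beta_k\le k!\,(\sigma/k)^k.$$
Since $k!\le2(k/2)^k$, it follows that $\sigma\ge2$. Let $U_j$ be independent and uniform on $[0,1]$. Proschan's theorem with $X_j=U_j-1/2$ and $t=\sigma/2-1$ gives
$$\Pr\Big(\sum\alpha_jU_j\le1\Big)\le\Pr\Big(\sum_{j\le k}\beta_jU_j\le1\Big)\le\frac1{k!\,\beta_1\cdots\beta_k}\le\frac1\Phi.$$
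The left-hand side is the fraction in question.
\end{proof}

\begin{Th}\label{T:main1}
Let $S$ satisfy (1)--(3). Let $w_1\le\dots\le w_n$ be the widths of $Q$ along the coordinate axes, in any basis of $\Z^n$. If $A+(c+d_1+\dots+d_{k-1})Q\sqsubseteq P$ for a real number $c>0$, then
$$d(\cC_A)\ \ge\ \frac{k!\,\vol(Q)}{w_{k+1}\cdots w_n}\;c\,d_1\cdots d_{k-1}.$$
\end{Th}

\begin{proof}
Let $B=\prod_j[0,w_j]$. The claimed bound is $\Phi\vol(Q)/\vol(B)\le\Phi$, so by (L3) we may assume $\Phi\ge2$. By (L1), the support $T$ of a non-zero codeword is $\ell$-linked, with $\ell$ as in \eqref{ell}.

Apply Proposition~\ref{P:half} with $Y=\T$ and $W=\cL(sQ)$. Each non-zero $g\in W$ is a monomial times a polynomial of degree at most $sw_j$ in each $t_j$, so $v_x(g)\in sB$. Therefore
$$|(sQ)_\Z|\le\sum_{x\in T}\#\{a\in(sB)_\Z:\langle\lambda_x,a\rangle\le s\}.$$
Divide by $s^n$ and let $s\to\infty$. Lemma~\ref{L:box} gives $\vol(Q)\le|T|\vol(B)/\Phi$.
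\end{proof}

\begin{Rem}
The gain in \cite[Theorem 3.5]{So} can be added to this bound. Let $\Delta$ be a unimodular simplex with $A+\Delta\sqsubseteq P^\circ$. Multiply a word of $\cC_A$ by an element of $\cL(\Delta)$ vanishing at one point of its support but not at another. This gives $d(\cC_A)\ge d(\cC_{A+\Delta})+1$.
\end{Rem}

\subsection{Complete intersections in general position}
In this subsection $Q$ is a lattice polytope and the $d_i$ are positive integers. Let $X$ be the toric variety of $Q$, with its ample divisor $H$. For an irreducible $k$-dimensional $Y\subseteq\T$ with closure $\widehat Y\subseteq X$, put
$$\deg_QY=H^k\cdot\widehat Y=k!\lim_{s\to\infty}s^{-k}\dim\cL(sQ)|_Y.$$
We write $\deg V$ for the sum of the ordinary degrees of the components of $V\subseteq\mathbb A^n$. By \cite{He}, $\deg(V\cap V')\le\deg V\deg V'$, linear projections do not increase the degree, and $V$ is cut out by polynomials of degree at most $\deg V$. Conversely, a set cut out by polynomials of degree at most $b$ has degree at most $b^n$. Fix a positive integer $\theta$ with $[0,1]^n\sqsubseteq\theta Q$.

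Small Cayley--Bacharach sets in $\Pp^n$ are known to lie on curves of low degree \cite{Co,Pi}. We need a statement of this kind in every dimension.

\begin{Prop}\label{P:structure}
For each $M>0$ there is an integer $C=C(Q,M)$ with the following property. Let $T$ be $\ell$-linked, with $\ell$ as in \eqref{ell}, $c>C$ and $|T|\le McD$. Then there is an irreducible $k$-dimensional $Y\subseteq\T$ with $\deg Y\le C$ and
$$|T\cap Y|\ge(c-C)\,D\deg_QY.$$
\end{Prop}

\begin{proof}
Here ``bounded'' means bounded in terms of $Q$ and $M$, and $c$ is large in the same sense.

\emph{Step 1: $T$ lies on a variety of bounded degree and dimension at most $k$.}
Fix an integer $b>Mn^n\theta^n$. Let $U$ be the space of polynomials of degree less than $b$ in each variable, and let $h_1,\dots,h_N\in U$ restrict to a basis of $U|_T$. For a power $q$ of $p$, let $W$ be the span of the products $h_i^qt^a$ with $a\in\{0,\dots,q-1\}^n$.

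Modulo $\m_y^{[q]}$ we have $h_i^q\equiv h_i(y)^q$, and these monomials $t^a$ form a basis. The vectors $(h_i(y)^q)_{y\in T}$ are independent. Hence $\dim W=Nq^n$, and each non-zero $g\in W$ lies outside $\m_y^{[q]}$ for some $y\in T$. If $g$ is minimal at $x$, then $v_x(g)$ therefore has total degree less than $nq$.

A monomial multiple of $W$ lies in $\cL(qb\theta Q)$. Apply Proposition~\ref{P:half} with $Y=\T$, let $q\to\infty$, and use Lemma~\ref{L:box} with all $w_j=n/(b\theta)$. Here $\Phi\ge cD/(b\theta)^k\ge2$. We obtain
$$N\le\sum_{x\in T}\vol\{a\in[0,n]^n:\langle\lambda_x,a\rangle\le b\theta\}\le\frac{|T|\,n^n(b\theta)^k}{cD}<b^{k+1}.$$
Let $V\subseteq\mathbb A^n$ be cut out by the elements of $U$ vanishing on $T$. Its degree is bounded. Since $N<b^{k+1}$, any $k+1$ coordinates satisfy a non-trivial polynomial relation on $V$. Thus $\dim V\le k$.

\emph{Step 2: passing to smooth points of one component.}
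Suppose that $V$ has bounded degree and contains an $(\ell-e')$-linked set $T'\subseteq T$, with $e'$ bounded. Initially $T'=T$. Discard components of $V$ until each remaining one contains a point of $T'$ lying on no other, and let $Y$ be one of them. Some polynomial of bounded degree vanishes on the other components but not on all of $T'$. By (L2), after shrinking $T'$ and increasing $e'$ by a bounded amount, we have $T'\subset Y$. By (L3), $r=\dim Y\ge1$.

Since $\K$ is perfect, some $r$ coordinates, say $t_1,\dots,t_r$, form a separating transcendence basis of $\K(Y)$. Let $G_i(t_1,\dots,t_r,t_{r+i})$ be the irreducible relation among these $r+1$ coordinates on $Y$. Then $\deg G_i\le\deg Y$, and $J'=\prod_i\partial G_i/\partial t_{r+i}$ is not identically zero on $Y$.

If $J'$ vanishes on $T'$, repeat this step with $V=Y\cap\{J'=0\}$. The dimension drops, so this happens fewer than $k$ times. Otherwise use (L2) to replace $T'$ by $T'\setminus\{J'=0\}$. After multiplying the $G_i$ by monomials, $T'$ and $Y\cap\T$ are in the setting of Section~\ref{S:lead}, with $e$ bounded.

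\emph{Step 3: counting on $Y$.}
Put $c'=c-e'-e>0$. Proposition~\ref{P:half} gives valid vectors $\lambda_x\in\R^r$, for $x\in T'$, with sum $c'+d_1+\dots+d_{k-1}$. By part (b) this sum is at most $d_1+\dots+d_r$, so $r=k$. Part (b) also shows that $\lambda_x$ is positive and majorized by $(d_1,\dots,d_{k-1},c')$. By concavity of the logarithm, the product of its coordinates is at least $c'D$. Part (c), with $W=\cL(sQ)$ and $s\to\infty$, now gives
$$\frac{\deg_QY}{k!}\le\sum_{x\in T'}\vol\{a\in\R^k_{\ge0}:\langle\lambda_x,a\rangle\le1\}\le\frac{|T'|}{k!\,c'D}.$$
This proves the proposition.
\end{proof}

An irreducible variety spanning its projective space has degree at least its codimension plus one. If equality holds, it is said to have \emph{minimal degree}, and it is then normal and arithmetically Cohen--Macaulay \cite{EH}. On such a variety we can count exactly. The regular sequences below are chosen as in the refined B\'ezout bound of \cite{CSS}. For graded canonical modules see \cite[Secs.~3.6, 4.4]{BH}.

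\begin{Lemma}\label{L:minimal}
Let $Y'$ be a $k$-dimensional projective variety of minimal degree $\delta$. Suppose that forms $f_1,\dots,f_n$ of degrees $d_1\ge\dots\ge d_n$ have finitely many common zeros on $Y'$. If a set $T$ of these zeros fails to impose independent conditions on forms of degree $s=m+\sum_{i<k}(d_i-1)$, then $|T|\ge(\delta m+2)D$.
\end{Lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $Y'$ and $\omega$ its canonical module. Their Hilbert series are
$$\frac{1+(\delta-1)z}{(1-z)^{k+1}}\qquad\text{and}\qquad\frac{(\delta-1)z^k+z^{k+1}}{(1-z)^{k+1}}.$$
The ideal $(f_i,\dots,f_n)$ has height at least $k-i+1$. Taking general elements $g_i$ of degree $d_i$ in it, for $i=k,\dots,1$, we obtain a regular sequence. Let $I=(g_1,\dots,g_k)$, and let $I_T\supseteq I$ be the ideal of $T$.

The canonical module of $R/I_T$ is
$$\operatorname{Ext}^k_R(R/I_T,\omega)\cong\operatorname{Hom}_R(R/I_T,\omega/I\omega)(d_1+\dots+d_k).$$
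By local duality, its part of degree $-s$ is dual to the cokernel of $R_s\to\K^T$, which is non-zero. So there is $\eta\in\omega$ of degree $b=d_1+\dots+d_k-s=d_k-m+k-1$ whose class $\bar\eta\in\omega/I\omega$ is non-zero and is killed by $I_T$.

Put $N=\omega/R\eta$. Since $\omega$ is a maximal Cohen--Macaulay module of rank one and $R\eta\cong R(-b)$, the module $N$ is zero or Cohen--Macaulay of dimension $k$. Subtracting Hilbert series shows that its multiplicity is
$$\nu=\delta(b-k+1)-2=\delta(d_k-m)-2.$$

We may assume that $g_1,\dots,g_{k-1}$ is $N$-regular when $N\neq0$. Indeed, suppose that $i\le k-1$ and $g_1,\dots,g_{i-1}$ is $N$-regular. The associated primes of $N/(g_1,\dots,g_{i-1})N$ have dimension at least two. Since $\dim R/I=1$, none of them contains all of $g_i,\dots,g_k$. Adding to $g_i$ a general element of degree $d_i$ of $(g_{i+1},\dots,g_k)$ thus makes it a non-zero-divisor, without changing $I$.

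Now consider the exact sequence
$$0\to R\bar\eta\to\omega/I\omega\to N/IN\to0.$$
In large degrees, the first term has dimension at most $|T|$, the second has dimension $\delta d_kD$, and the third has dimension at most $\nu D$. Hence $|T|\ge(\delta d_k-\nu)D=(\delta m+2)D$.
\end{proof}

\begin{Th}\label{T:main2}
There is a constant $m_0$, depending only on the lattice polytope $Q$, with the following property. Let $S$ satisfy (1)--(4), and suppose that
$$A+\Big(m+\sum_{i<k}(d_i-1)\Big)Q\sqsubseteq P^\circ$$
for an integer $m\ge m_0$. Then $d(\cC_A)\ge(|Q_\Z|-k)(m-m_0)\,d_1\cdots d_{k-1}$. If moreover $P_i=d_iQ$ for all $i$, then
$$d(\cC_A)\ \ge\ \big((|Q_\Z|-k)\,m+2\big)\,d_1\cdots d_{k-1}.$$
\end{Th}

\begin{proof}
Put $\delta=|Q_\Z|-k\ge1$, $s=m+\sum_{i<k}(d_i-1)$ and $c=m-k+1$, so that $s=c+d_1+\dots+d_{k-1}$. Let $T$ be the support of a non-zero codeword. It is $sQ$-linked, hence $s$-linked. We may assume that $|T|<(\delta m+2)D$.

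For large $m$, Proposition~\ref{P:structure} applies with $M=2|Q_\Z|$. It gives $Y$ with $|T\cap Y|\ge(c-C)D\deg_QY\ge|Q_\Z|$. By (4), no non-zero element of $\cL(Q)$ vanishes on $Y$. So the finite morphism $X\to\Pp^{|Q_\Z|-1}$ defined by $\cL(Q)$ maps $\widehat Y$ onto a $k$-dimensional variety $Y'$ spanning the projective space. Therefore
$$\deg_QY=\deg(\widehat Y\to Y')\,\deg Y'\ge\delta.$$
Thus $|T|\ge\delta(c-C)D$, which proves the first bound.

Suppose that $T\not\subset Y$. Some polynomial of degree at most $C$ vanishes on $Y$ but not on all of $T$. By (L2), $T\setminus Y$ contains an $(s-C\theta)$-linked set. For large $m$, Proposition~\ref{P:structure} applies to it with the same $M$, so it has at least $(c-C\theta-C)D$ points. Consequently, if $T\not\subset Y$ or $\deg_QY>\delta$, then
$$|T|\ge(\delta+1)(c-C\theta-C)D.$$
For large $m$ this contradicts $|T|<(\delta m+2)D$.

So $T\subset Y$, the variety $Y'$ has minimal degree, and $\widehat Y\to Y'$ is finite and birational. As $Y'$ is normal, this map is an isomorphism. Now let $P_i=d_iQ$. By (1), the sections $f_i$ of $\mathcal O_X(d_iH)$ have no common zeros outside the affine variety $\T$, so their common zero set is finite. As $Y'$ is projectively normal, they restrict to forms of degrees $d_i$ on $Y'$. Forms of degree $s$ pull back to elements of $\cL(sQ)$, so $T$ fails to impose independent conditions on them. Lemma~\ref{L:minimal} gives the second bound.
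\end{proof}

\section{Constructing extremal codes}

We first show that Theorem~\ref{T:main1} is optimal for homothetic boxes, over the whole range of degrees.

\begin{Th}\label{T:sharp1}
Let $Q=\prod_j[0,w_j]$, $P_i=d_iQ$ and $A=aQ\sqsubseteq P^\circ$, with integers $w_1\le\dots\le w_n$, $d_1\ge\dots\ge d_n$ and $a\ge0$. Write $a=d_k+\dots+d_n-c$ with $1\le c\le d_k$. If $|\K|>w_n\sum d_i$, then the least value of $d(\cC_A)$ over all systems satisfying (1)--(3) is
$$k!\,w_1\cdots w_k\,c\,d_1\cdots d_{k-1}.$$
\end{Th}

\begin{proof}
The lower bound is Theorem~\ref{T:main1}. For each $j$ choose disjoint sets $E_{1j},\dots,E_{nj}\subset\K^*$ with $|E_{ij}|=d_iw_j$, and put
$$f_i=\prod_{j}\prod_{\xi\in E_{ij}}(t_j-\xi).$$
A value of $t_j$ annihilates a factor of at most one $f_i$. So $S$ is the disjoint union of the grids $\prod_jE_{\pi(j)j}$ over all permutations $\pi$, and all these zeros are simple. On a proper face some variable occurs only through monomial factors, and the other $n-1$ variables cannot satisfy $n$ equations. Thus (1)--(3) hold.

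Choose subsets $E'_{ij}\subseteq E_{ij}$ as follows. For $i<k$ take $E'_{ij}=E_{ij}$. For $i=k$ take $cw_j$ elements. For $i>k$ take one element if $j=i$ and none otherwise. The polynomial
$$h=\prod_{i,j}\ \prod_{\xi\in E_{ij}\setminus E'_{ij}}(t_j-\xi)$$
has degree at most $aw_j$ in $t_j$, so it lies in $\cL(A)$. Its weight is the permanent of the matrix $(|E'_{ij}|)$, which equals $k!\,w_1\cdots w_k\,cD$.
\end{proof}

Next we show that the second bound of Theorem~\ref{T:main2} is attained for the standard simplex.

\begin{Th}\label{T:sharp2}
Let $2\le k\le n$, $m\ge1$ and $d_1\ge\dots\ge d_n\ge m+n+2$. Put $s=m+\sum_{i<k}(d_i-1)$ and $a=\sum d_i-n-1-s$. For every prime $p$ there is a reduced complete intersection $S\subset\Pp^n$ of these degrees, with points rational over a finite field of characteristic $p$, such that no $n+1$ points of $S$ lie on a hyperplane and
$$d(\cC_a)\le\big((n+1-k)m+2\big)\,d_1\cdots d_{k-1}.$$
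\end{Th}

\begin{proof}
It suffices to work over $\K=\overline{\mathbb F}_p$. Let $\delta=n+1-k$, and grade $\K[u,v,z_1,\dots,z_{k-1}]$ by the weights $1,1,\delta,\dots,\delta$. The monomials of weight $\delta$ embed its Proj in $\Pp^n$ as a cone over a rational normal curve. Let $Z$ be the subvariety of this cone defined by
$$G=uvz_1^m+u^{\delta m+2}+v^{\delta m+2}.$$
The polynomial $G$ is irreducible, by Eisenstein's criterion at $u$ applied to its reciprocal in $z_1$. Its weight exceeds $\delta$. So $Z$ is irreducible of dimension $k-1$ and spans $\Pp^n$. The quadrics defining the cone, together with $Gu^{2\delta-2}$ and $Gv^{2\delta-2}$, show that forms of degree $m+2$ cut out $Z$ as a set, and generically as a scheme.

Let $F_1,\dots,F_{k-1}$ be general forms and $F_k,\dots,F_n$ general forms vanishing on $Z$, with $\deg F_i=d_i$. Given finitely many points outside $Z$, some form of degree $m+2$ vanishes on $Z$ and at none of them. Since $d_i-m-2\ge n$, forms of degree $d_i$ through $Z$ therefore separate tangent vectors and any $n+1$ points outside $Z$. By Bertini's theorem, the $F_i$ meet transversally outside $Z$. The forms $F_1,\dots,F_{k-1}$ cut $Z$ transversally in a finite set $T$ avoiding any prescribed proper closed subset, and $F_k,\dots,F_n$ generate the ideal of $Z$ at those points. So $S=\{F_1=\dots=F_n=0\}$ is finite and reduced.

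Consider tuples of $n+1$ distinct points, with $i$ points on $Z$ and the others off $Z$. They form an irreducible variety of dimension $i(k-1)+(n+1-i)n$, in which the linearly dependent tuples form a proper closed subset. Requiring a given tuple to lie in $S$ imposes
$$(n+1)(k-1)+(n+1-i)(n-k+1)=i(k-1)+(n+1-i)n$$
independent linear conditions on $(F_1,\dots,F_n)$. Hence a general $S$ contains no dependent tuple.

The Hilbert series of $\K[u,v,z_1,\dots,z_{k-1}]/(G,F_1,\dots,F_{k-1})$ is $\psi(t)/(1-t)$, where
$$\psi(t)=\frac{1-t^{\delta m+2}}{1-t}\prod_{i<k}\frac{1-t^{\delta d_i}}{1-t^\delta}$$
is monic of degree $\delta s+1$. Thus $|T|=\psi(1)=(\delta m+2)D$, and the part of weight $\delta s$ has dimension $|T|-1$. So $T$ fails to impose independent conditions on forms of degree $s$.

By the Cayley--Bacharach theorem \cite{EGH}, the number of conditions by which $T$ fails equals the dimension of the space of words of $\cC_a$ supported in $T$. Hence $d(\cC_a)\le|T|$. In general coordinates, $S$ satisfies (1)--(4) with $Q$ the standard simplex and $P_i=d_iQ$.
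\end{proof}

\section{Examples}

\begin{Ex}
Let $\square$ be the unit cube. For $n$ multilinear equations and $A=a\square$ with $a\le n-2$, Theorem 3.5 of \cite{So} gives $d(\cC_A)\ge n-a$. By Theorem~\ref{T:sharp1}, the optimal bound is $(n-a)!$. For $n=3$ and $P_i=3\square$ the codes have length $162$, and the bounds for $A=a\square$ compare as follows.
$$\begin{array}{c|ccccccc}
a&1&2&3&4&5&6&7\\\hline
\text{\cite[Theorem 3.5]{So}}&8&7&6&5&4&3&2\\
\text{Theorem~\ref{T:main1}}&108&54&18&12&6&3&2
\end{array}$$
\end{Ex}

\begin{Ex}
In \cite[Example 5.4]{So} the polygons are
$$P_1=\{0\le x,y\le4,\ |x-y|\le3\},\qquad P_2=\{0\le x,y\le2,\ |x-y|\le1\},$$
listed here with the larger one first. Let $A$ be the segment from $(0,0)$ to $(1,1)$, and take $Q=P_1$, $d_1=d_2=1$. Then $\vol(Q)=15$ and $A+\frac54Q\subset P$. Theorem~\ref{T:main1} with $k=2$ and $c=\frac14$ gives $d(\cC_A)\ge8$ for every such system. Without assumption (4), the bound of \cite{So} is $5$.
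\end{Ex}

\begin{Ex}
The method also recovers \eqref{grid}, over every field and with weights. Let $Q$ be the convex hull of $0,w_1\e_1,\dots,w_n\e_n$, and let $A+\ell Q\sqsubseteq P$ with $\ell>0$. The derivative $g'$ in \eqref{hasse} now lies in $\cL((s-a_j/w_j)Q)$. So replacing the $j$-th coordinate of a valid vector by $1/w_j$ preserves validity. We may thus take $\lambda_{x,j}\ge1/w_j$ and $\sum_j\lambda_{x,j}\ge\ell$. Proposition~\ref{P:half}(c) gives $\prod_jw_j\le\sum_{x\in T}\prod_j\lambda_{x,j}^{-1}$. Hence
$$d(\cC_A)\ge\min_\lambda\prod_jw_j\lambda_j,$$
where $\lambda_j\ge1/w_j$, $\sum\lambda_j\ge\ell$, and the $i$-th largest coordinate of $\lambda$ is at most $d_i$. For $w_j=1$ and $\ell=\sum d_i-a$, this minimum is the distance of the Cartesian code \cite{LRV}.
\end{Ex}

\section{Conclusion and further work}

We have found the least minimum distance for all homothetic boxes. We have also found it for complete intersections in $\Pp^n$ in linearly general position, when $k\ge2$ and $m_0\le m\le d_n-n-2$. Two natural questions remain open.

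The first concerns boxes that are not homothetic, with sides $d_{ij}$ for $P_i$ and $a_j$ for $A$. Theorem~\ref{T:main1} applies, but we do not claim that it is optimal. The construction in Theorem~\ref{T:sharp1} suggests that the answer is the least positive permanent of an integer matrix $(m_{ij})$ with $0\le m_{ij}\le d_{ij}$ and $\sum_i(d_{ij}-m_{ij})\le a_j$. We have not proved this.

The second concerns the constant $m_0$ in Theorem~\ref{T:main2}. It is independent of the field and of the degrees, but our proof makes it large. For $k=1$ no restriction on $m$ is needed, by \cite[Theorem 3.9]{So}. We do not know whether the same is true for all $k$.

\end{document}
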